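# Non-perturbative disorder-induced enhancement and its lifetime in Bose–Hubbard and Fermi–Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how quenched, site-dependent disorder in the tunnelling affects weakly interacting Hubbard chains in the thermodynamic limit. For fermions at half filling, we prove that the on-site spin correlation exceeds its ordered value by $A/\ln^2(1/U)$, to leading order as the interaction $U\to0$. The constant $A>0$ is explicit. The enhancement occurs at every disorder strength and is larger than any power of $U$, although simulations of short chains had reported it absent. Under dephasing at rate $\gamma$, the interaction-induced part keeps this order of magnitude at every fixed time. The net enhancement, however, changes sign at a time proportional to $[\gamma\ln^2(1/U)]^{-1/3}$. For bosons, we prove that the Mott order is enhanced as $U\to0$, and that it diverges for Gaussian disorder.

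## 1. Introduction

Optical lattices realise Hubbard Hamiltonians whose parameters can be tuned and made random [1]. They are therefore a natural setting for order-from-disorder effects, in which randomness strengthens a property that it would be expected to weaken [2]. Sarkar and Sen [3] looked for such effects numerically in chains of 8 and 32 sites. With one random tunnelling amplitude common to all bonds, they found enhancements at weak interaction, which dephasing hardly changed over the simulated times. With independent amplitudes on different bonds, they found the bosonic Mott orders enhanced. For the fermionic spin correlations they reported no enhancement at any interaction strength.

That repulsion can turn localised orbitals into local moments is an old idea, developed at the mean-field level in [4]. The random-hopping Hubbard chain has been studied by quantum Monte Carlo [5], strong-disorder renormalisation [6] and density matrix renormalisation [7]. Without interaction, its states accumulate at the band centre. This is the Dyson singularity [8, 9], proved for general distributions by Kotowski and Virág [10]. The eigenfunctions there are governed by a random walk [11, 12]. Weakly interacting bosons instead collect on rare favourable islands [13, 14]. To our knowledge, none of this work gives the weak-coupling law of an observable in the exact interacting ground state of the random-hopping chain.

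In this work, we derive such a law, including its constant. It shows that the fermionic enhancement exists for site-dependent disorder, and is asymptotically much larger than for site-independent disorder. We then follow it under the dephasing caused by spontaneous emission [15] and compute its lifetime. No mean-field or renormalisation approximation is made.

Sections 2 and 3 specify the models and the averages. Section 4 treats the ground states, and section 5 the noisy dynamics. Section 6 compares with site-independent disorder, and section 7 concludes.

## 2. Model Hamiltonians and observables

For bosons we place $N$ particles on a ring of $N$ sites, with

$$H_{BH}=-\sum_iJ_i(b_i^\dagger b_{i+1}+\text{H.c.})+\frac U2\sum_in_i(n_i-1).$$

The Mott order of [3] is

$$M_1=\frac1N\sum_i\frac{\langle n_i\rangle}{\langle b_i^\dagger b_{i+1}\rangle}.$$

For fermions we take an open chain with $N$ even and $N/2$ particles of each spin, with

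$$H_{FH}=-\sum_{i,\sigma}J_i(c_{i\sigma}^\dagger c_{i+1,\sigma}+\text{H.c.})+U\sum_in_{i\uparrow}n_{i\downarrow}.$$

Its ground state $\Psi$ is unique [16]. The observable is the on-site spin correlation, or local moment,

$$S_0=\frac1N\sum_i\langle(S_i^z)^2\rangle,\qquad S_i^z=\tfrac12(n_{i\uparrow}-n_{i\downarrow}).$$

At $U=0$ it equals $1/8$ for every choice of the $J_i>0$.

## 3. Quenched disorder and quenched averaging

The $J_i$ are independent copies of a positive, non-constant random variable $J$. We choose units with $\hbar=\mathbb EJ=1$, and assume

$$\mathbb EJ^4<\infty,\qquad \mathbb EJ^{-\nu}<\infty\ \text{ for some }\nu>0 .$$

In particular, $\ln J$ has exponential tails. The Gaussian law with negative values discarded, used in [3], is included. The label "ord" refers to the chain with all $J_i=1$. We write

$$v=\operatorname{Var}(\ln J)>0,\qquad L=\ln(1/U).$$

In the theorems, $M_1$ and $S_0$ are averaged over the disorder, and $N\to\infty$ is taken before $U\to0$. Likewise, $\overline{X_i}$ denotes the large-$N$ value of $\mathbb E\,N^{-1}\sum_iX_i$, including an average over the noise when there is noise. We do not assume that the limits in $N$ exist: every statement holds uniformly over their limit points. The letter $c$ denotes constants independent of $N$ and $U$.

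## 4. Effect of disorder in the ground state

### 4.1. Bose–Hubbard Hamiltonian

**Theorem 1.** *Let $J_{\max}\le\infty$ be the top of the support of $J$, and let $J'$ be an independent copy of $J$. As $U\to0$, $M_1^{\rm ord}\to1$, whereas*

$$\liminf_{U\to0}M_1\ \ge\ J_{\max}\,\mathbb E\frac1{\max(J,J')}\ >\ 1 .$$

*For the truncated Gaussian law, $M_1\ge c\sqrt L$ at small $U$, with $c>0$.*

*Proof.* Put $\rho_i=\langle n_i\rangle$ and $K_i=\langle b_i^\dagger b_{i+1}\rangle$. Both are positive by the Perron–Frobenius theorem, and $K_i^2\le\rho_i\rho_{i+1}$. In the ordered ring $\rho_i=1$, and comparison with the uniform condensate gives $1-U/4\le K_i\le1$. This proves the first claim.

Let $E_n$ be the $n$-particle ground energy, and let $\lambda=E_{N-1}-E_N$. We have $\langle b_i^\dagger(H_{BH}-E_{N-1})b_i\rangle\ge0$ and

$$[H_{BH},b_i]=J_ib_{i+1}+J_{i-1}b_{i-1}-Un_ib_i .$$

Hence $J_iK_i+J_{i-1}K_{i-1}\ge\lambda\rho_i$. Dividing by $\rho_i$ and using $K_j^2\le\rho_j\rho_{j+1}$ gives

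$$\frac{\rho_{i+1}}{K_i}+\frac{\rho_{i-1}}{K_{i-1}}\ge\frac{\lambda}{\max(J_{i-1},J_i)}.\tag{1}$$

The disorder is reflection invariant, so the site and disorder average of the left side is $2M_1$.

To bound $\lambda$, fix $m<J_{\max}$ and cut the ring into blocks of $\ell$ sites. All internal bonds of a block exceed $m$ with probability $p=\mathbb P(J>m)^{\ell-1}$. With probability tending to one, there are at least $pN/2\ell$ such blocks. In the $(N-1)$-particle ground state, one of them then holds at most $2\ell/p$ particles on average.

Add a particle in the uniform orbital on this block. No symmetrisation is needed, since the ground state of distinguishable particles is unique and positive, and hence bosonic. The variational principle gives

$$\lambda\ge2m(1-1/\ell)-2U/p .$$

Insert this in (1), and let $N\to\infty$, $U\to0$, $\ell\to\infty$ and $m\to J_{\max}$, in that order. The resulting bound exceeds one because $J$ is not constant. For the Gaussian law, take $\ell=2$ and let $m$ be a small multiple of $\sqrt L$, so that $U/p\to0$. ∎

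### 4.2. Fermi–Hubbard Hamiltonian

The constant in the fermionic law is expressed through a symmetric random walk. Put $V_0=0$ and

$$V_k=2\sum_{j=1}^k\ln\frac{J_{2j-1}}{J_{2j}},\qquad C_k=\sum_{j=1}^ke^{V_j},\qquad T_y=\min\{k:C_k>y\}.$$

We show below that $F(y)=\mathbb EV_{T_y}$ is finite, non-negative and non-decreasing for $y>0$. Let $dF$ be its Stieltjes measure on $[0,\infty)$, with $F=0$ on the negative axis.

**Theorem 2.** *As $U\to0$,*

$$S_0=\frac18+\frac{A+o(1)}{\ln^2(1/U)},\qquad A=\frac1{32}\iint\frac{dF(x)\,dF(y)}{(1+x+y)^2},\tag{2}$$

*where $0<A\le v/8$. In contrast, $S_0^{\rm ord}=1/8+O(U^{1/3})$. The ground energy per site of the disordered chain satisfies*

$$e(U)-e(0)-U/4\sim-2AU/L^2 .$$

*If $J^2$ has a gamma distribution of shape $\kappa$, then*

$$A=\frac1{32}\sum_{n\ge0}\frac{n+1}{(n+\kappa)^2(n+\kappa+1)^2},$$

*which equals $(12-\pi^2)/192$ for $\kappa=1$.*

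The mechanism is as follows. Orbitals with energy below about $U$ in modulus have density $v/L^2$. The repulsion makes each of them singly occupied, which adds one eighth of its inverse participation ratio to $NS_0$. Two lemmas turn this picture into a proof.

#### Reduction to a one-particle quantity

Let $h$ be the hopping matrix, $h_{j,j+1}=h_{j+1,j}=-J_j$. It is invertible because $N$ is even, and it anticommutes with $Z=\operatorname{diag}((-1)^j)$. Put $s=\operatorname{sgn}h$, and let $P_\varepsilon$ be the spectral projection of $h$ on $[-\varepsilon,\varepsilon]$. Then $P_\varepsilon$ commutes with $Z$, while $s$ connects only opposite sublattices.

For $f\in\mathbb C^N$ define

$$c_\sigma(f)=\sum_j\bar f_jc_{j\sigma},\qquad m_\sigma(f)=c_\sigma^\dagger(f)c_\sigma(f)-\tfrac12\|f\|^2,\qquad W(f)=m_\uparrow(f)m_\downarrow(f).$$

Note that $W(f)\ge-\|f\|^4/4$. For the site vectors $e_i$,

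$$W_i:=W(e_i)=\tfrac14-2(S_i^z)^2 .$$

At half filling, $H_{FH}=H_0+U\sum_iW_i+UN/4$, where $H_0$ is the tunnelling term.

**Lemma 1.** *Fix the $J_i$ and $\varepsilon,\eta>0$, and write $P=P_\varepsilon$. For an orthonormal basis $\{\phi_i\}$, put $q_i=-\frac12\langle\phi_i,s(1-P)\phi_i\rangle$. In the ground state, with an absolute constant $c$,*

$$\frac1N\sum_i\Big|\langle W(\phi_i)\rangle-\big\langle(q_i+m_\uparrow(P\phi_i))(q_i+m_\downarrow(P\phi_i))\big\rangle\Big|\le c\sqrt{U/\varepsilon}.\tag{3}$$

*Moreover,*

$$-\frac1{4N}\sum_iP_{ii}^2-c\sqrt{U/\varepsilon}\ \le\ \frac1N\sum_i\langle W_i\rangle\ \le\ -\frac1{4N}\sum_i(P_\eta)_{ii}^2+\frac{\eta\operatorname{Tr}P_\eta}{UN}.\tag{4}$$

Energy cutoffs are a standard device in estimates of the Hartree–Fock error [17]. The trial state below is the Néel state of Hartree–Fock theory [18], restricted to low energies.

*Proof.* The free Fermi sea has kinetic energy $E_0=-\operatorname{Tr}|h|$ and $\langle W_i\rangle=0$. Since $W_i\ge-1/4$, the variational principle gives $\langle H_0\rangle-E_0\le UN/4$.

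Let $Q_\pm$ project on $\pm h>\varepsilon$, and put

$$d_i^2=\sum_\sigma\big(\|c_\sigma(Q_+\phi_i)\Psi\|^2+\|c_\sigma^\dagger(Q_-\phi_i)\Psi\|^2\big).$$

The sum $\sum_id_i^2$ counts particles and holes that each cost at least $\varepsilon$. It is therefore at most $UN/4\varepsilon$.

Substitute $\phi_i=P\phi_i+Q_+\phi_i+Q_-\phi_i$ in $W(\phi_i)$, and normal order the $Q_\pm$ modes with respect to the Fermi sea. The terms in which all these modes are contracted give the product in (3). There is a bounded number of other terms. Each has $c_\sigma(Q_+\phi_i)$ or $c^\dagger_\sigma(Q_-\phi_i)$ at its right end, or the adjoint of one of these at its left end. Its expectation is thus at most $d_i$ in modulus. The Cauchy–Schwarz inequality gives (3).

For $\phi_i=e_i$ we have $q_i=0$, and the lower bound in (4) follows.

For the upper bound, take the Slater determinant whose one-body density matrices for the two spins are

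$$\tfrac12\big[1-s(1-P_\eta)\pm ZP_\eta\big].$$

These are projections. They have rank $N/2$, because conjugation by $s$ shows that $\operatorname{Tr}ZP_\eta=0$. This state has kinetic energy at most $E_0+\eta\operatorname{Tr}P_\eta$, and $\langle W_i\rangle=-(P_\eta)_{ii}^2/4$. If $E$ is the ground energy of $H_0+U\sum_iW_i$, then

$$U\sum_i\langle W_i\rangle\le E-E_0\le\eta\operatorname{Tr}P_\eta-\frac U4\sum_i(P_\eta)_{ii}^2.\tag{5}$$

This gives the upper bound in (4). ∎

#### Statistics of the low-energy weight

**Lemma 2.** *For every Lipschitz function $\psi$ on $[0,1]$ with $\psi(0)=0$,*

$$\lim_{\varepsilon\to0}\ \ln^2(1/\varepsilon)\ \overline{\psi((P_\varepsilon)_{ii})}=\frac14\iint\psi\Big(\frac1{1+x+y}\Big)dF(x)\,dF(y).\tag{6}$$

The measure $dF$ plays the role of the infinite invariant measure of a critical affine recursion [19]. We give a direct argument.

*Proof. Step 1: resolvent bounds.* Put $a_i(\varepsilon)=[\varepsilon^2(h^2+\varepsilon^2)^{-1}]_{ii}$. The Schur complement formula for $(h-\mathrm i\varepsilon)^{-1}$ gives

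$$a_i=\frac1{1+x_i^++x_i^-},\qquad x_i^+=\frac{J_i^2}{\varepsilon^2(1+x_{i+1}^+)},\qquad x_N^+=0.\tag{7}$$

The variable $x_i^-$ obeys the mirror recursion and is independent of $x_i^+$. Since $(P_\varepsilon)_{ii}\le2a_i$, we also obtain

$$(P_\varepsilon)_{ii}(P_\varepsilon)_{i+1,i+1}\le\frac4{x_i^+(1+x_{i+1}^+)}=\frac{4\varepsilon^2}{J_i^2}.\tag{8}$$

Relabel the sites so that $i=1$. Put $x=x_1^+$ and $Y_k=e^{V_k}x_{2k+1}^+$. Two steps of (7) give

$$\frac1{Y_{k-1}}=r_k+\frac1{e^{V_k}+Y_k},\qquad r_k=\frac{\varepsilon^2e^{-V_{k-1}}}{J_{2k-1}^2}.$$

Iteration yields, for every $m\ge1$ with $2m+1<N$,

$$x\le C_m+\frac1{r_{m+1}},\qquad\frac1x\le\frac1{C_m}+\sum_{k\le m}r_k.\tag{9}$$

The first bound uses $Y_{k-1}\le e^{V_k}+Y_k$ and $Y_m\le1/r_{m+1}$. The second follows by backward induction, since $z\mapsto z/(1+e^{V_k}z)$ is increasing and 1-Lipschitz on $[0,\infty)$.

*Step 2: the random walk.* Let $\tau=\tau(g)=\min\{k:V_k<-g\}$ and $T=T_y$. Before time $\min(\tau,T)$ the walk stays in $[-g,\ln_+y]$. Hence $\mathbb E\min(\tau,T)=O(g^2)$ for fixed $y$, and Wald's identity gives

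$$\mathbb E[-V_\tau;\,C_\tau\le y]=\mathbb E[V_T;\,T\le\tau].\tag{10}$$

The positive part of $V_T$ is at most the value of the walk at its first passage above $\ln_+y$. That value has mean at most $c(1+\ln_+y)$, because ladder heights have finite mean [20]. Therefore

$$g\,\mathbb P(C_{\tau(g)}\le y)\le c(1+\ln_+y).\tag{11}$$

The left side of (10) is non-negative, so monotone convergence shows that the negative part of $V_T$ is integrable too. The right side of (10) thus tends to $F(y)$ as $g\to\infty$.

The overshoot $-V_\tau-g$ contributes at most

$$\sqrt g\,\mathbb P(C_\tau\le y)+\mathbb E\min(\tau,T)\;\mathbb E\big[|V_1|;\,|V_1|>\sqrt g\big]$$

to the left side of (10), and this tends to zero. We conclude that

$$g\,\mathbb P(C_{\tau(g)}\le y)\to F(y).\tag{12}$$

This also proves the stated properties of $F$.

*Step 3: the law of $a_i$.* Put

$$\Gamma=2\ln(1/\varepsilon),\qquad g_\pm=\Gamma\pm\Gamma^{2/3},\qquad n=\lceil\Gamma^5\rceil .$$

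Sites within $2n+2$ of either end are negligible as $N\to\infty$.

A centred walk of finite variance satisfies $\mathbb P(\tau(g)>n)\le c(1+g)/\sqrt n$ [21]. Outside an event of probability $O(\Gamma^{-3/2})$, we therefore have $\tau(g_+)\le n$ and $|\ln J_j|\le\sqrt\Gamma$ for all $j\le2n+1$. Using (9) at $m=\tau(g_\pm)$ then gives

$$x\le C_{\tau(g_+)}+\delta,\qquad \frac1x\le\frac1{C_{\tau(g_-)}}+\delta,\qquad\delta=n\,e^{2\sqrt\Gamma-\Gamma^{2/3}}.$$

By (12), at every continuity point of $F$,

$$\Gamma\,\mathbb P(x\le y)\to F(y).\tag{13}$$

Moreover, $\Gamma\,\mathbb P(x\le y)\le c(1+y)^{1/4}$ for all $y$. For $y\le1/(2\delta)$ this follows from (11). For larger $y$ it is trivial, since then $y^{1/4}>\Gamma$.

By independence and a dyadic decomposition,

$$\Gamma^2\,\mathbb E[a_i;\,x_i^++x_i^->R]\le cR^{-1/2}\qquad(R\ge1).$$

Together with (13), this proves (6) with $a_i$ in place of $(P_\varepsilon)_{ii}$.

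*Step 4: the sharp cutoff.* By the spectral theorem, both $(P_\varepsilon)_{ii}$ and $a_i(\varepsilon)$ lie between $a_i(\varepsilon/\Gamma^2)-\Gamma^{-4}$ and $a_i(\varepsilon\Gamma^2)+\Gamma^{-4}$. By Step 3 with $\psi(p)=p$, the averages of these two bounds differ by $o(\Gamma^{-2})$. This proves (6). ∎

#### Proof of Theorem 2

Theorem 1.1 of [10] states that, when $v<\infty$, the mean fraction of one-particle states in $(-\varepsilon,\varepsilon)$ is $(v+o(1))/\ln^2(1/\varepsilon)$. Comparison with (6) for $\psi(p)=p$ gives

$$\iint\frac{dF(x)\,dF(y)}{1+x+y}=4v .$$

Hence $0<A\le v/8$.

Choose $\varepsilon=UL^6$ and $\eta=U/L$ in (4). Both error terms are $O(L^{-3})$. By Lemma 2 with $\psi(p)=p^2$, both main terms equal $-(2A+o(1))/L^2$. Since $S_0=\frac18-\frac12\overline{\langle W_i\rangle}$, this proves (2). The energy asymptotics follows from (5).

In the ordered chain $\overline{(P_\varepsilon)_{ii}}=O(\varepsilon)$, and $\sum_i\langle W_i\rangle\le0$. The choice $\varepsilon=U^{1/3}$ in (4) gives the stated bound.

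For the gamma law we may take $J^2$ to have unit scale, since $F$ depends only on ratios. Direct integration shows that (7) preserves the density proportional to

$$x^{\kappa-1}(1+x)^{-\kappa}e^{-\varepsilon^2x},$$

which is Dyson's solution [8]. Its normalising integral is asymptotic to $\Gamma$. The bounds (9) do not depend on the boundary value, so (13) applies to this law and gives

$$dF(x)=x^{\kappa-1}(1+x)^{-\kappa}dx .$$

Substituting $p=x/(1+x)$ and $q=y/(1+y)$,

$$32A=\int_0^1\!\!\int_0^1\frac{(pq)^{\kappa-1}(1-p)(1-q)}{(1-pq)^2}\,dp\,dq .$$

Expanding the denominator gives the series. ∎

The enhancement cannot extend to all $U$. At finite $N$, the Hellmann–Feynman theorem gives

$$\int_U^\infty\big(\tfrac14-S_0\big)\,dU'=-\frac{E_{FH}(U)}{2N},$$

where $E_{FH}$ is the ground energy. This energy is concave in the $J_i$, so Jensen's inequality gives $\int_U^\infty(S_0-S_0^{\rm ord})\,dU'\le0$ after averaging. The gain at weak coupling is therefore compensated at stronger coupling, which is consistent with the suppression seen in [3].

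## 5. Dynamics of quenched averaged observables

Each realisation of the fermionic chain starts in its ground state and evolves according to

$$\dot\rho=-\mathrm i[H_{FH},\rho]+\frac\gamma2\sum_i\big(2n_i\rho n_i-n_i^2\rho-\rho n_i^2\big),\qquad n_i=n_{i\uparrow}+n_{i\downarrow}.$$

Let $S_0(U,t)$ be the quenched average at time $t$. Its interaction-induced part is

$$D(U,t)=S_0(U,t)-S_0(0,t).$$

**Theorem 3.** *Fix $\gamma>0$ and $t_0<\infty$, and let $U\to0$.*

*(a) Uniformly for $0\le t\le t_0$, $D^{\rm ord}(U,t)=O(U^{1/3})$, whereas*

$$Ae^{-2\gamma t}-o(1)\ \le\ L^2D(U,t)\ \le\ \min\Big\{\frac v8,\ A+\frac v2\sqrt{\gamma t}\Big\}+o(1).$$

*(b) There is a constant $\beta\ge4\operatorname{Var}(J)/(3\pi^2)$, depending only on the law of $J$, such that for every $\theta\ge0$ and $t=\theta L^{-2/3}$,*

$$L^2\big[S_0(U,t)-S_0^{\rm ord}(U,t)\big]\to A-\beta\gamma\theta^3 .$$

Thus the net enhancement turns into a suppression at

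$$t_*\simeq\Big(\frac{A}{\beta\gamma\ln^2(1/U)}\Big)^{1/3}.$$

The local moments created by the interaction are still present at this time. The reversal occurs because the noise generates charge fluctuations faster in the disordered chain.

### Proof of part (a)

*Step 1: removing the interaction from the evolution.* The master equation is the average of unitary evolutions in the potential $\sqrt\gamma\sum_j\dot B_jn_j$, where the $B_j$ are independent Brownian motions. Let $u_t$ be the corresponding one-particle propagator, and put $\phi_i=u_t^\dagger e_i$. Without interaction, $W_i$ evolves into $W(\phi_i)$.

In the interaction picture of the noise, the hopping amplitudes acquire only phases. If $X$ is the position operator, then $\|[X,u_t]\|_{\rm HS}\le t\|[X,h]\|_{\rm HS}$. Hence

$$\overline{\textstyle\sum_j(j-i)^2|\phi_i(j)|^2}\le2t^2\,\mathbb EJ^2,\tag{14}$$

and the same holds for the propagator between any two times in $[0,t]$.

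For a unit vector $\phi$,

$$\Big\|\Big[\sum_jW_j,\,W(\phi)\Big]\Big\|\le c\|\phi\|_1,\qquad \|\phi\|_1^2\le c\sum_j\big(1+(j-i)^2\big)|\phi(j)|^2 .$$

By Duhamel's formula and (14), dropping the interaction from the evolution changes $S_0(U,t)$ by $O(U)$ for $t\le t_0$. Related local comparisons of interacting and free dynamics appear in [22]. The initial state remains the interacting ground state.

Write $P=P_\varepsilon$. For $|q|\le1/2$ define

$$\Theta_q(f)=\big\langle(q+m_\uparrow(f))(q+m_\downarrow(f))\big\rangle-\big(q-\tfrac12\langle f,sf\rangle\big)^2+\tfrac14\|f\|^4 .$$

In the free Fermi sea, $W(\phi_i)$ has expectation

$$\tfrac14\langle\phi_i,s\phi_i\rangle^2=\big(q_i-\tfrac12\langle P\phi_i,sP\phi_i\rangle\big)^2 .$$

Applying (3) for each realisation of the noise therefore gives

$$D=\tfrac18\overline{\|P\phi_i\|^4}-\tfrac12\overline{\Theta_{q_i}(P\phi_i)}+O\big(\sqrt{U/\varepsilon}+U\big).\tag{15}$$

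The function $\Theta_q$ contains only quadratic and quartic terms in $f$. For vectors of norm at most 2,

$$|\Theta_q(f)-\Theta_q(f')|\le c\,(\|f\|+\|f'\|)\,\|f-f'\|.\tag{16}$$

Also $\sum_i\|P\phi_i\|^2=\operatorname{Tr}P$. In the ordered chain, $\varepsilon=U^{1/3}$ thus gives $D^{\rm ord}=O(U^{1/3})$.

For the disordered chain we take $\varepsilon=UL^6$, and show that the $\Theta$ term in (15) is $o(L^{-2})$.

*Step 2: a window contains essentially one low-energy orbital.* Cut the chain into blocks of $\ell=\lceil L^{3/2}\rceil$ sites. A window $\Lambda$ is a block together with its two neighbouring blocks. Call it good if every alternating sum of consecutive $\ln J_j$ inside it has modulus at most $L^{4/5}$.

Chernoff's bound with parameter $L^{-3/4}$ shows that a window is bad with probability at most $c\ell^2e^{-L^{1/20}}$. Bad windows are therefore negligible.

The vectors $p_j=Pe_j$ satisfy

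$$\|J_jp_{j+1}+J_{j-1}p_{j-1}\|=\|Phe_j\|\le\varepsilon .$$

Iterate this from the first two sites $j_0,j_0+1$ of a good window. Each $p_j$, $j\in\Lambda$, is then a multiple of $p_{j_0}$ or $p_{j_0+1}$. The coefficient is at most $e^{L^{4/5}}$ in modulus, and the error is at most $3\ell\varepsilon e^{2L^{4/5}}$. By (8), one of these two vectors has norm at most $(2\varepsilon/J_{j_0})^{1/2}$.

For small $U$ there are consequently a unit vector $\chi_\Lambda$, supported on one sublattice, and real numbers $\alpha_j$ depending on $\Lambda$, such that

$$\|p_j-\alpha_j\chi_\Lambda\|\le\varepsilon^{1/3}\qquad(j\in\Lambda).\tag{17}$$

*Step 3: this orbital is singly occupied.* Put $w_\Lambda=\langle W(\chi_\Lambda)\rangle+\frac14$. This is half the probability that $\chi_\Lambda$ is empty or doubly occupied. Since $\langle\chi_\Lambda,s\chi_\Lambda\rangle=0$,

$$|\Theta_q(z\chi_\Lambda)|\le c|z|^2w_\Lambda\qquad(|z|\le2).\tag{18}$$

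By (3), Theorem 2 and Lemma 2,

$$\overline{\langle W(p_j)\rangle+\tfrac14P_{jj}^2}=o(L^{-2}).\tag{19}$$

Each term in (19) is non-negative. In a good window it equals $\alpha_j^4w_\Lambda+O(\varepsilon^{1/3})$, by (17). For any $\delta>0$,

$$\alpha_j^2w_\Lambda\le\delta^{-1}\alpha_j^4w_\Lambda+\min(\alpha_j^2,\delta).$$

Each site lies in at most three windows. Use (19) for the first term and Lemma 2 with $\psi(p)=\min(p,\delta)$ for the second. Letting $U\to0$ and then $\delta\to0$, with dominated convergence in (6), gives

$$\limsup_{N\to\infty}\frac1N\,\mathbb E\sum_{\Lambda\ \rm good}w_\Lambda\sum_{j\in\Lambda}\alpha_j^2=o(L^{-2}).\tag{20}$$

For $i$ in the middle block of a good window, put $z_i=\sum_{j\in\Lambda}\alpha_j\phi_i(j)$. By (14) and (17), the average of $\|P\phi_i-z_i\chi_\Lambda\|^2$ is $O(\ell^{-2})=O(L^{-3})$. Since $\overline{\|P\phi_i\|^2}=O(L^{-2})$, (16) shows that replacing $P\phi_i$ by $z_i\chi_\Lambda$ in $\Theta$ costs $O(L^{-5/2})$.

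The $\phi_i$ are orthonormal, so $\sum_i|z_i|^2\le\sum_{j\in\Lambda}\alpha_j^2$. Now (15), (18) and (20) give, uniformly for $t\le t_0$,

$$D(U,t)=\tfrac18\overline{\|P\phi_i\|^4}+o(L^{-2}).\tag{21}$$

*Step 4: the noise average.* Itô's formula gives $\mathbb E_Bu_t=e^{-\mathrm iht-\gamma t/2}$. Hence $f_i=\mathbb E_BP\phi_i$ satisfies $\|f_i\|^2=e^{-\gamma t}P_{ii}$. Jensen's inequality in (21) gives the lower bound in (a).

The bound $v/8$ follows from $\|P\phi_i\|^4\le\|P\phi_i\|^2$. Finally,

$$\overline{\|P\phi_i-f_i\|^2}=(1-e^{-\gamma t})\,\overline{P_{ii}},$$

so the Cauchy–Schwarz inequality gives

$$\overline{\|P\phi_i\|^4}\le\overline{P_{ii}^2}+4\sqrt{\gamma t}\;\overline{P_{ii}} .$$

This completes (a). ∎

### Proof of part (b)

By (a), $L^2D\to A$ and $L^2D^{\rm ord}\to0$ whenever $t\to0$ with $U$. It remains to compare the two free evolutions.

Put $s(t)=u_tsu_t^\dagger$, so that $S_0(0,t)=\frac18-\frac18\overline{s_{ii}(t)^2}$. For $j\ne k$,

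$$ds_{jk}=-\mathrm i[h,s(t)]_{jk}\,dt-\mathrm i\sqrt\gamma\,s_{jk}\,(dB_j-dB_k)-\gamma s_{jk}\,dt,$$

while

$$\dot s_{ii}=2J_i\operatorname{Im}s_{i,i+1}-2J_{i-1}\operatorname{Im}s_{i-1,i}.$$

All entries have modulus at most one. The matrix $s(0)$ is real, with zero diagonal. Define the bond energies $k_i=-J_is_{i,i+1}(0)$. One iteration of these equations gives

$$s_{ii}(t)=2\sqrt\gamma\int_0^t\big[k_i(B_i-B_{i+1})+k_{i-1}(B_i-B_{i-1})\big]dt'+O(t^2).$$

The error is in root mean square over the noise. Its coefficient is at most quadratic in the four nearest couplings, and does not depend on $N$. Since $\mathbb EJ^4<\infty$,

$$S_0(0,t)=\tfrac18-\Omega\gamma t^3+O(t^{7/2}),\qquad\Omega=\tfrac16\,\overline{k_i^2+k_{i-1}^2+(k_i+k_{i-1})^2}.\tag{22}$$

The limit defining $\Omega$ exists. Indeed, $s=\frac2\pi\int_0^\infty h(h^2+\varepsilon^2)^{-1}d\varepsilon$ gives

$$k_i=\frac2\pi\int_0^\infty a_ix_i^+\,d\varepsilon .$$

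The integrand is at most $\min(1,J_i^2/\varepsilon^2)$. It converges as the ends of the chain recede, because each step of (7) contracts $\ln x$ by a factor at most $J_{i+1}^2/(J_{i+1}^2+\varepsilon^2)$.

In the ordered chain $k_i\to2/\pi$, so $\Omega^{\rm ord}=4/\pi^2$. Part (b) now holds with $\beta=\Omega-4/\pi^2$, and we need only bound this from below.

The function $\operatorname{Tr}|h|=2\sum_ik_i$ is convex in the couplings, so Jensen's inequality gives $\overline{k_i}\ge2/\pi$. It is also even in each $J_i$, with derivative $2k_i/J_i$. With the other couplings fixed, we therefore have $k_i=J_ig(J_i)$, where $g$ is non-negative and non-decreasing.

Apply Cauchy–Schwarz, and then Chebyshev's inequality for monotone functions, under the probability measure $J\,d\mathbb P$:

$$(\mathbb E[Jg])^2\le\mathbb E[Jg^2]\le\frac{\mathbb E[J^2g^2]}{\mathbb EJ^2}.$$

Thus $\overline{k_i^2}\ge\mathbb EJ^2\,(\overline{k_i})^2$. Inserting this in (22),

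$$\Omega\ge\frac{2\,\mathbb EJ^2+4}{6}\cdot\frac4{\pi^2}=\frac4{\pi^2}\Big(1+\frac{\operatorname{Var}J}3\Big).$$

This is the stated bound on $\beta$. ∎

## 6. Site-independent disorder

The main setting of [3] has a single random $J$ on all bonds. Each realisation is then an ordered chain with interaction $U/J$. The ordered bound in Theorem 2, together with $S_0\le1/4$, gives

$$0\le S_0-\tfrac18\le c\,\mathbb E\min\{1,(U/J)^{1/3}\}=O\big(U^{\min(\nu,1/3)}\big).$$

The enhancement from site-independent disorder is thus at most a power of $U$. For the same distribution of $J$, the site-dependent enhancement (2) exceeds it by a factor that diverges as $U\to0$.

## 7. Conclusion

Every non-constant tunnelling distribution satisfying the moment conditions of section 3 enhances the fermionic local moment and the bosonic Mott order at sufficiently weak interaction. For fermions, the enhancement is $A/\ln^2(1/U)$ to leading order, and the ground energy has a corresponding $U/\ln^2(1/U)$ singularity. Under dephasing, the interaction-induced moment keeps its order of magnitude at every fixed time. The advantage over the ordered chain ends at $t_*$.

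These results concern long chains at small $U$. The responsible orbitals have mean spacing of order $\ln^2(1/U)/v$, so there is no conflict with the data of [3] at the sizes and couplings simulated there. We have not treated the logarithmic negativity, the other correlators of [3], or the bosonic dynamics.
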